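\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vep}{\varepsilon}
\newcommand{\oep}{\omega_\vep}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bM}{Bl_pM}
\newcommand{\bC}{Bl_0\mathbb{C}^2}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\tb}{\overline{\mathfrak{t}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\tO}{\widetilde{\Omega}}
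\newcommand{\te}{\widetilde{\eta}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[The fourth order expansion on blow-ups of cscK surfaces]{A short proof of the fourth order expansion on blow-ups of cscK surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Datar's expansion for solutions of an extremal metric type equation on the blow-up of a constant scalar curvature K\"ahler surface. We first solve the equation with rough estimates, and then read off the expansion from the vanishing of the Futaki invariant of the original surface.
\end{abstract}

\maketitle

\section{Introduction}

Following Calabi \cite{Cal82}, a K\"ahler metric is called \emph{extremal} when the gradient of its scalar curvature is a holomorphic vector field. The simplest examples have constant scalar curvature (cscK). Arezzo--Pacard \cite{AP06,AP09} and Arezzo--Pacard--Singer \cite{APS11} constructed extremal metrics on blow-ups by gluing, in classes that make the exceptional divisor small. Holomorphic vector fields obstruct this construction. Sz\'ekelyhidi \cite{Sz12,Sz15} recorded the obstruction in a single Hamiltonian function $f$. By expanding $f$ he showed that, in dimension at least three, such a blow-up of a cscK manifold is cscK exactly when it is K-stable.

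For surfaces, Datar \cite{Dat17} computed the expansion of $f$ to fourth order. Dervan and Sektnan \cite{DS21} later settled the existence question in all dimensions, by a moment map argument that uses a different obstruction space and is designed to bypass such expansions. Here we give a short proof of Datar's theorem itself.

Let $(M,\omega)$ be a compact cscK surface with volume $V$ and scalar curvature $\s_\omega$. Let $G$ be its group of Hamiltonian isometries and $T\subset G$ a torus, with Lie algebra $\mathfrak t$. Write $\mathfrak h$ for the centralizer of $\mathfrak t$ in the Lie algebra of $G$, and $\tb\subset\hb$ for the corresponding spaces of Hamiltonians, constants included. We normalize the moment map $\mu$ to have mean zero, and use the $L^2$ product to regard $\mu(p)$ as a Hamiltonian function. If $T$ fixes $p$, then $V^{-1}+\mu(p)$ lies in $\hb$, and it is characterized by
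\begin{equation}\label{reproduce}
\int_M\big(V^{-1}+\mu(p)\big)\,h\,\frac{\omega^2}{2}=h(p)\qquad\text{for all }h\in\hb .
\end{equation}
On the blow-up $\bM$ we use the metrics $\oep$ and the lifts $\bl_\Omega:\hb\to C^\infty(\bM)^T$ of \cite{Dat17}, which are recalled in Section \ref{sec:prelim}. If $f\in\tb$, then $\bl_\Omega(f)$ is the $\Omega$-Hamiltonian of a holomorphic vector field, so in that case a solution of \eqref{main equation} below is extremal.

\begin{thm}\label{main}
Let $(M,\omega)$ be a compact cscK surface and $T\subset G$ a torus, possibly trivial. There are $\vep_0,C>0$, depending only on $M$, $\omega$ and $T$, with the following property. For every $\vep\in(0,\vep_0)$ and every fixed point $p$ of $T$, there are $u\in C^\infty(\bM)^T$ and $f\in\hb$ such that $\Omega=\oep+\ddbar u$ is K\"ahler,
\begin{equation}\label{main equation}
\s(\Omega)=\bl_\Omega(f),
\end{equation}
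and
$$\Big|\,f-\s_\omega-\Big(-2\pi^2\vep^2+\frac{\pi^2\s_\omega}{2}\vep^4\Big)\big(V^{-1}+\mu(p)\big)\Big|\leq C\vep^{17/4}.$$
\end{thm}

\begin{remark}
In \cite{Dat17} the torus is assumed to be non-trivial, and the error is $O(\vep^\kappa)$ for some $\kappa>4$. The coefficient of $\vep^4$ is printed there as $\pi\s_\omega/2$. This is a slip of normalization: the exceptional curve has $\oep$-area $\pi\vep^2$, so blowing up lowers the volume by $\pi^2\vep^4/2$. Remark \ref{forced} shows that the value $\pi^2\s_\omega/2$ is forced.
\end{remark}

\subsection{Overview of the proof}
The proof in \cite{Dat17} builds the expansion into an approximate solution. This takes a Green's function, a further correction whose existence rests on a long residue calculation, and a second round of approximation. We need none of these steps. We solve \eqref{main equation} by one contraction argument, starting from a metric with a fixed cut-off, and at first learn only that $f-\s_\omega=O(\vep^{7/4})$. We then remove the exceptional curve from the solution and fill in the hole with a ball. The result is a K\"ahler metric on $M$ in the class $[\omega]$, so its Futaki invariant vanishes. Outside the ball the Futaki integral computes $f$. Inside, it reduces to a rotationally symmetric integral that can be evaluated in a few lines. We work with the weight $3/2$, which is large enough for the rough estimates to control the error in this reduction.

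Several ingredients come from earlier work. Combining inverses on $M$ and on the model space, and enlarging a weighted space by finitely many functions, are standard in this subject \cite{AP06,Sz12}. The metric with a fixed cut-off is classical; see Hitchin \cite{Hit75}. Evaluating a gluing obstruction through a conservation law is also an old idea; see Schoen \cite{Sch88}. For vector fields that vanish at $p$, the Futaki invariant of the blow-up was expanded in \cite{LiS12,Sz12,Sz15}, and Sz\'ekelyhidi observed that its Laplacian term of order $\vep^4$ vanishes on surfaces. The use of exact identities in place of better approximate solutions is in the spirit of \cite{DS21}. Finally, subtracting a Hamiltonian to normalize the linear term of the potential at $p$ is an idea of \cite{Dat17}. We do this by a Tikhonov-regularized projection, which is uniform in $p$ and needs no assumption on $T$.

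\subsection{Notations}
We write $\Omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ and $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$, and normalize the scalar curvature by $\s(\Omega)\,\Omega^2/2=\mathrm{Ric}(\Omega)\wedge\Omega$. For real functions,
$$\langle dv,dv'\rangle_\Omega=\mathrm{Re}\big(g^{j\bar k}\,\partial_jv\,\partial_{\bar k}v'\big).$$
The Euclidean form is $\omega_0=\ddbar|z|^2/2$, and $|h|$ is the $L^2$ norm of $h\in\hb$. Functions and forms on $M$ are pulled back to $\bM$ without change of notation. Throughout, $\vep$ is small. Constants, explicit or implied, may depend on $M,\omega,T$ and the auxiliary choices fixed below, but not on $\vep$ or $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constant scalar curvature metrics}
The derivative of $\s(\Omega+\ddbar v)$ at $v=0$ is the operator
$$\sL_\Omega v=-\Delta^2v-R^{j\bar k}v_{j\bar k},$$
which depends only on $\ddbar v$. If $\s(\Omega)$ is constant, then $\sL_\Omega=-\sD^*\sD$ with $\sD v=\dbar\nabla^{1,0}v$. In particular $\sL_\omega$ is self-adjoint, and its kernel on real $T$-invariant functions is $\hb$ \cite{LS94}.

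The Futaki invariant depends only on the K\"ahler class \cite{Fut83,Cal85}, and so it vanishes on $[\omega]$. Taking real parts, we get the following statement: for every $h\in\hb$ and every K\"ahler metric $\tO=\omega+\ddbar\tP$ on $M$,
\begin{equation}\label{futaki}
\int_M\big(h+\langle dh,d\tP\rangle_\omega\big)\big(\s(\tO)-\s_\omega\big)\,\frac{\tO^2}{2}=0 .
\end{equation}

\subsection{Two K\"ahler metrics on $\bM$}
Choose holomorphic normal coordinates $z$ at $p$, defined for $|z|<4r_0$, in which $T$ acts by unitary maps \cite{BM48}. Thus $\omega=\omega_0+O(|z|^2)$. By compactness, $r_0$ and the bounds on these coordinates can be taken uniform in $p$. We write $B_R$ for $\{|z|<R\}$ and for its preimage in the blow-up. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(|z|/R)$.

The Burns--Simanca metric
$$\eta=\ddbar\Big(\frac{|w|^2}{2}+\log|w|\Big)$$
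on $\bC$ is scalar flat and asymptotically Euclidean \cite{Leb88}. We always set $z=\vep w$, so that $\vep^2\eta=\omega_0+\vep^2\ddbar\log|z|$. Fix $a\in(2/3,1)$, let $r_\vep=\vep^a$, and define
$$\oep=\omega+\vep^2\ddbar(\chi_{r_\vep}\log|z|),\qquad \ho=\omega+\vep^2\ddbar(\chi_{r_0}\log|z|).$$
The first form is that of \cite{Dat17}, modelled on \cite{SS16}. The second will be our background metric. Both extend smoothly to $\bM$, and
$$\ho=\oep+\ddbar u_0,\qquad u_0=\vep^2(\chi_{r_0}-\chi_{r_\vep})\log|z|.$$
Since $\ddbar\log|z|\geq0$, the form $\ho$ is uniformly equivalent to $\vep^2\eta$ on $B_{r_0}$. Elsewhere it is $\omega+O(\vep^2)$, so it is K\"ahler. So is $\oep$, by Lemma \ref{lift} below.

The form $\ddbar\log|z|$ gives the exceptional curve $E$ area $\pi$. Hence $[\ho]=[\omega]-\pi\vep^2[E]$. From $c_1(\bM)=c_1(M)-[E]$ and $E^2=-1$ we see that every K\"ahler metric $\Omega$ in this class satisfies
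\begin{equation}\label{total}
\int_{\bM}\big(\s(\Omega)-\s_\omega\big)\frac{\Omega^2}{2}=-2\pi^2\vep^2+\frac{\pi^2\s_\omega}{2}\vep^4=:c_\vep .
\end{equation}

\subsection{Lifts of Hamiltonian functions}
Fix a complement of $\mathfrak t$ in $\mathfrak h$, and let $\mathfrak h'$ consist of its Hamiltonians that vanish at $p$. Write $h_{\mathfrak t}$ for the first component of $h\in\hb=\tb\oplus\mathfrak h'$. For $\Omega=\oep+\ddbar u$ the lifts are
$$\bl(h)=h+\vep^2\big\langle dh_{\mathfrak t},d(\chi_{r_\vep}\log|z|)\big\rangle_\omega,\qquad
\bl_\Omega(h)=\bl(h)+\langle d\,\bl(h),du\rangle_{\oep}.$$
The vector field $\nabla^{1,0}h_{\mathfrak t}$ is linear in $z$. The derivative of $\log|z|$ along it is therefore pulled back from a smooth function on $\PP^1$, and $\bl(h)$ is smooth on $\bM$. Note that $\bl_\Omega$ is the identity on constants, and that
\begin{equation}\label{outside}
\bl_\Omega(h)=h+\langle dh,du\rangle_\omega\quad\text{outside }B_{2r_\vep}.
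\end{equation}

\section{Analysis in weighted H\"older spaces}

Let $r=|z|$ on $B_{4r_0}$ and $r=4r_0$ elsewhere, and put $\rho=(\vep^2+r^2)^{1/2}$. Let $D_y$ be the $\ho$-ball of radius $c\rho(y)$ about $y$, where $c>0$ is small and fixed. Fix $\al\in(0,1)$. For a tensor $S$ on $\bM$ we use the norm
$$\|S\|_{C^{j,\al}_\beta}=\sum_{i=0}^{j}\sup\rho^{i-\beta}|\nabla^iS|+\sup_y\rho(y)^{j+\al-\beta}\,[\nabla^jS]_{\al,D_y},$$
computed with $\ho$. We write $S=O_j(\tau\rho^\beta)$ on a region if this norm, taken over the region, is at most $C\tau$. We write $O_*$ if this holds for every $j$. The same definitions apply on $(\bC,\vep^2\eta)$, with $\rho=(\vep^2+|z|^2)^{1/2}$.

The formulas of Section \ref{sec:prelim} give
\begin{equation}\label{compare}
\begin{aligned}
\ho-\vep^2\eta=\omega-\omega_0&=O_*(\rho^2)&&\text{on }B_{r_0},\\
\ho-\omega&=O_*(\vep^2\rho^{-2})&&\text{on }\{r>\vep/8\}.
\end{aligned}
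\end{equation}
Consequently the balls $D_y$, rescaled to unit size, have holomorphic charts in which the metric, its inverse and their derivatives are uniformly bounded. Moreover, our norms are uniformly equivalent to those of $\vep^2\eta$ on $B_{2r_0}$, and to those of $\omega$ on $\{r>\vep/8\}$. A fixed smooth function on $M$ has differential $O_*(1)$, because this is true of the coordinates $z^j$.

\begin{lem}\label{perturb}
Let $\Omega_1,\Omega_2=O_2(1)$ be K\"ahler metrics on some region, uniformly equivalent to $\ho$, with $\Omega_1-\Omega_2=O_2(\tau\rho^\gamma)$. Suppose that $\ddbar v=O_2(\rho^\beta)$. Then $\sL_{\Omega_i}v=O_0(\rho^{\beta-2})$, and
$$\s(\Omega_1)-\s(\Omega_2)=O_0(\tau\rho^{\gamma-2}),\qquad(\sL_{\Omega_1}-\sL_{\Omega_2})v=O_0(\tau\rho^{\gamma+\beta-2}).$$
\end{lem}

\begin{proof}
In the rescaled charts, scalar curvature is a smooth function of the $2$-jet of the metric, and these jets stay in a compact set. Apply the mean value theorem to this function and to its derivative. Scaling back contributes the factor $\rho^{-2}$.
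\end{proof}

\begin{lem}\label{error}
We have $\s(\ho)-\s_\omega=O_0(\vep^2\rho^{-2})$.
\end{lem}

\begin{proof}
On $B_{2\vep}$ compare $\ho$ with $\vep^2\eta$, and on $\{r>r_0/2\}$ compare it with $\omega$, using \eqref{compare} and Lemma \ref{perturb}. On $\{\vep<r<r_0\}$ put $b=\vep^2\ddbar\log|z|=O_*(\vep^2\rho^{-2})$. Both $\omega_0$ and $\omega_0+b$ are scalar flat, so
$$\s(\omega+b)-\s(\omega)=\int_0^1\big(\sL_{\omega+tb}-\sL_{\omega_0+tb}\big)(\vep^2\log|z|)\,dt .$$
As $\omega-\omega_0=O_*(\rho^2)$, Lemma \ref{perturb} bounds the integrand by $O_0(\vep^2\rho^{-2})$.
\end{proof}

\begin{lem}\label{lift}
We have $\oep-\ho=O_*(\vep^{2-2a}|\log\vep|)$. For $h\in\hb$,
$$d\,\bl(h)=O_*(|h|),\qquad \bl_{\ho}(h)-h=O_*(\vep|\log\vep|\,|h|).$$
\end{lem}

\begin{proof}
The function $u_0$ is $O_*(\vep^2|\log\vep|)$ and vanishes on $B_{r_\vep}$, which gives the first claim. The formula for $\bl$ gives $\bl(h)-h=O_*(\vep^2|\log\vep|\,|h|)$. Since $\rho\geq\vep$, it follows that $d\,\bl(h)=O_*(|h|)$ and $du_0=O_*(\vep|\log\vep|)$. Now use $\bl_{\ho}(h)=\bl(h)+\langle d\,\bl(h),du_0\rangle_{\oep}$.
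\end{proof}

\subsection{Inverting the linearized operator}
We need weighted Fredholm theory only on the model space, where the following result is well known \cite{AP06,Sz12}.

\begin{lem}\label{model}
The operator $\sL_{\vep^2\eta}:C^{4,\al}_{3/2}(\bC)^T\to C^{0,\al}_{-5/2}(\bC)^T$ has a right inverse with uniformly bounded norm.
\end{lem}

\begin{proof}
By scaling we may take $\vep=1$, and by averaging the solution we may ignore $T$. The operator $\sL_\eta$ is elliptic, formally self-adjoint, and asymptotic to a multiple of the bi-Laplacian of $\RR^4$, whose indicial roots are integers. By the standard theory (\cite{LM85}, \cite[Chapter 8]{Szbook}), for non-integral $\delta$ the map $\sL_\eta:C^{4,\al}_\delta\to C^{0,\al}_{\delta-4}$ is Fredholm, and it is onto if $\sL_\eta$ has no kernel in $C^{4,\al}_{-\delta}$.

Suppose that $\sL_\eta v=0$ with $v\in C^{4,\al}_{-3/2}$. Integration by parts gives $\sD v=0$. Then $\nabla^{1,0}v$ is a holomorphic vector field on $\CC^2\setminus\{0\}$ that tends to zero at infinity. It vanishes by the theorems of Hartogs and Liouville, and hence $v=0$.
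\end{proof}

Let $\sY=C^{0,\al}_{-5/2}(\bM)^T$. Let $\sX$ be the space of triples $x=(\psi,\ell,k)$, where $\psi\in C^{4,\al}_{3/2}(\bM)^T$, $\ell$ is a $T$-invariant real linear function of $z$, and $k\in\hb$. We give $\sX$ the sum of the three norms, and set
$$\phi_x=\psi+\chi_{r_0}\ell,\qquad \sA x=\sL_{\ho}\phi_x-k .$$
Because $\ell$ is pluriharmonic,
\begin{equation}\label{phi}
d\phi_x=O_3(\|x\|),\qquad\ddbar\phi_x=O_2(\|x\|\rho^{-1/2}).
\end{equation}
An approximate right inverse of $\sA$ will be enough.

\begin{prop}\label{inverse}
There is a linear map $P:\sY\to\sX$ such that
$$\|Pg\|\leq C\vep^{-1/4}\|g\|,\qquad\|\sA Pg-g\|\leq C\vep^{1/4}\|g\|,$$
and such that the component $\ell$ of $Pg$ satisfies
\begin{equation}\label{gauge}
|\langle d\ell,dh\rangle_\omega(p)|\leq C\vep^{1/4}\|g\|\,|h|\qquad\text{for all }h\in\hb .
\end{equation}
\end{prop}

\begin{proof}
Each step below is linear in $g$ and preserves $T$-invariance. Assume that $\|g\|=1$.

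We first solve on the model space. Lemma \ref{model} gives $v_1=O_4(\rho^{3/2})$ with $\sL_{\vep^2\eta}v_1=\chi_{r_0}g$. Put $g_1=g-\sL_{\ho}(\chi_{r_0}v_1)$. On $B_{r_0}$ this equals $(\sL_{\vep^2\eta}-\sL_{\ho})v_1$, and on $\{r>r_0/2\}$ it is $O_0(1)$. So \eqref{compare} and Lemma \ref{perturb} give
$$g_1=O_0(\rho^{-1/2}).$$

Next we solve on $M$. The function $(1-\chi_\vep)g_1$ is H\"older continuous on $M$ and uniformly bounded in $L^3(M)$. Let $-k$ be its $L^2$ projection to $\hb$, and let $v_2\in C^{4,\al}(M)$ be the solution of
$$\sL_\omega v_2=(1-\chi_\vep)g_1+k$$
orthogonal to $\ker\sL_\omega$. The $L^3$ elliptic estimate and the embedding $W^{4,3}(M)\subset C^2(M)$ give $|k|+\|v_2\|_{C^2}\leq C$.

We now normalize the solution. Let $h_*$ minimize the quadratic function
$$h\mapsto|d(v_2-h)(p)|_\omega^2+\vep^{1/2}|h|^2$$
on $\hb$, and let $v$ be $v_2-h_*$ minus its value at $p$. Then $\sL_\omega v=\sL_\omega v_2$. Comparison with $h=0$ gives $|dv(p)|\leq C$ and $|h_*|\leq C\vep^{-1/4}$. The condition for a critical point is
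$$\langle dv,dh\rangle_\omega(p)=\vep^{1/2}\int_Mh_*h\,\frac{\omega^2}{2}\qquad\text{for all }h\in\hb .$$
Thus the linear part $\ell$ of $v$ at $p$ satisfies \eqref{gauge}.

Put $v_0=v-\chi_{r_0}\ell$. Since $\|v\|_{C^2}\leq C\vep^{-1/4}$, Taylor's theorem gives $|v_0|\leq C\vep^{-1/4}r^2$. Also $\sL_\omega v_0=O_0(\rho^{-1/2})$ on $\{r>\vep/4\}$. By the interior Schauder estimates on rescaled balls, $v_0=O_4(\vep^{-1/4}\rho^2)$ on $\{r>\vep/2\}$. Hence
$$Pg=\big(\chi_{r_0}v_1+(1-\chi_\vep)v_0,\ \ell,\ k\big)$$
has norm at most $C\vep^{-1/4}$.

It remains to estimate
$$\sA Pg-g=\sL_{\ho}\big((1-\chi_\vep)v_0+\chi_{r_0}\ell\big)-k-g_1 .$$
On $\{r>2\vep\}$ this is $(\sL_{\ho}-\sL_\omega)v$, and $\ddbar v=O_2(\vep^{-1/4})$. By \eqref{compare} and Lemma \ref{perturb} it is $O_0(\vep^{7/4}\rho^{-4})$ there. On $B_{3\vep}$ we have $\sL_{\ho}\ell=0$, and every other term is $O_0(\vep^{-9/4})$, which is the same bound. Finally, $\vep^{7/4}\rho^{-4}\leq\vep^{1/4}\rho^{-5/2}$.
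\end{proof}

\section{Exact solutions}

\begin{prop}\label{solution}
There is a smooth $x=(\psi,\ell,k)\in\sX$ such that $\Omega=\ho+\ddbar\phi_x$ is K\"ahler, and $u=u_0+\phi_x$ and $f=\s_\omega+k$ solve \eqref{main equation}. Moreover, for all $h\in\hb$,
\begin{equation}\label{rough}
\|x\|\leq C\vep^{7/4},\qquad|\langle d\ell,dh\rangle_\omega(p)|\leq C\vep^{9/4}|h|,\qquad\sup|\bl_\Omega(k)|\leq C\vep^{7/4}.
\end{equation}
\end{prop}

\begin{proof}
For $\|x\|\leq\vep^{3/2}$, \eqref{phi} gives $\ddbar\phi_x=O_2(\vep)$, so $\Omega$ is K\"ahler. Equation \eqref{main equation} says that
$$\sF(x):=\s(\Omega)-\s_\omega-\bl_{\ho}(k)-\langle d\,\bl(k),d\phi_x\rangle_{\oep}$$
vanishes. Lemma \ref{error} gives $\|\sF(0)\|_{\sY}\leq C_0\vep^2$. Applied to $\dot x=(\dot\psi,\dot\ell,\dot k)$, the operator $D\sF_x-\sA$ gives
$$(\sL_\Omega-\sL_{\ho})\phi_{\dot x}-\big(\bl_{\ho}(\dot k)-\dot k\big)-\langle d\,\bl(\dot k),d\phi_x\rangle_{\oep}-\langle d\,\bl(k),d\phi_{\dot x}\rangle_{\oep}.$$
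By \eqref{phi} and Lemmas \ref{perturb} and \ref{lift}, this has norm at most $C\vep|\log\vep|\,\|\dot x\|$ in $\sY$.

Consider the map $g\mapsto g-\sF(Pg)$ on the ball $\|g\|\leq2C_0\vep^2$, where $\|Pg\|\leq C\vep^{7/4}\leq\vep^{3/2}$. By Proposition \ref{inverse}, its derivative has norm at most
$$C\vep^{1/4}+C\vep^{3/4}|\log\vep|\leq\tfrac12 .$$
It is therefore a contraction of this ball. If $g$ is the fixed point, then $x=Pg$ solves $\sF(x)=0$, and $x$ is smooth by elliptic regularity. The first two bounds in \eqref{rough} come from Proposition \ref{inverse}, and the third from \eqref{phi} and Lemma \ref{lift}.
\end{proof}

\section{Proof of the main theorem}

It remains to expand the function $k$ of Proposition \ref{solution}.

\subsection{Filling in the neck}
Fix a smooth, $U(2)$-invariant, plurisubharmonic function $\la$ on $\CC^2$ that is constant near $0$ and equals $\log|w|$ for $|w|\geq1/2$. A suitable convex increasing function of $\log|w|$ will do. Then $\te=\omega_0+\ddbar\la$ is a K\"ahler metric on $\CC^2$ that agrees with $\eta$ for $|w|\geq1/2$. The next lemma is the reason that no term $\vep^4\Delta\mu(p)$ appears in Theorem \ref{main}.

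\begin{lem}\label{radial}
If $q$ is a real polynomial on $\CC^2$ of degree at most two with $q(0)=0$, then
$$\int_{|w|<1}\big(q+\langle dq,d\la\rangle_{\omega_0}\big)\,\s(\te)\,\frac{\te^2}{2}=0 .$$
\end{lem}

\begin{proof}
The integral is linear in $q$ and $U(2)$-invariant. The average of $q$ over $U(2)$ is a multiple of $|w|^2$, so we may take $q=|w|^2/2$.

Put $t=\log|w|^2$ and $F(t)=e^t/2+\la$. Then $\te=\ddbar F$ and $q+\langle dq,d\la\rangle_{\omega_0}=F'$. The determinant of $\te$ is $e^{-2t}F'F''$, so $\mathrm{Ric}(\te)=\ddbar R$ with $R=2t-\log(F'F'')$. After integration over spheres, $\mathrm{Ric}(\te)\wedge\te$ becomes $4\pi^2(F'R')'\,dt$. Since $F'F''R'=\big(F'(F'-F'')\big)'$, our integral is $4\pi^2$ times
$$\int_{-\infty}^0F'\,(F'R')'\,dt=\Big[F'\big(F'R'-(F'-F'')\big)\Big]_{-\infty}^{0}.$$
For very negative $t$ we have $F'=e^t/2$, so $F'R'=F'-F''=0$. Near $t=0$ we have $F'=(e^t+1)/2$, so $F'R'=F'-F''=1/2$. Both boundary terms vanish.
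\end{proof}

Away from $E$ our solution is $\Omega=\omega+\ddbar\Phi$, where $\Phi=\vep^2\chi_{r_0}\log|z|+\phi_x$. Define a smooth function $\tP$ on $M$ by $\tP=\Phi$ outside $B_\vep$ and
$$\tP=\vep^2\big(\la(z/\vep)+\log\vep\big)+(1-\chi_{\vep/4})\psi+\ell\qquad\text{on }B_\vep .$$
The two formulas agree for $\vep/2\leq|z|\leq\vep$. Let $\tO=\omega+\ddbar\tP$. By \eqref{rough}, $\psi=O_4(\vep^{7/4}\rho^{3/2})$. So in the coordinates $w$,
\begin{equation}\label{cap}
\vep^{-2}\tO=\te+O(\vep^{5/4})\qquad\text{in }C^2(\{|w|\leq1\}).
\end{equation}
In particular $\tO$ is a K\"ahler metric on $M$, equal to $\Omega$ outside $B_\vep$. The same bounds give
\begin{equation}\label{small}
|d\tP|_\omega+|\ddbar\tP|_\omega\leq C(\vep/\rho)^{7/4}\qquad\text{on }M .
\end{equation}

\subsection{The expansion}
For $h\in\hb$ put $\theta_h=h+\langle dh,d\tP\rangle_\omega$ and
$$J(h)=\int_{M\setminus B_\vep}\theta_h\,\big(\s(\Omega)-\s_\omega\big)\frac{\Omega^2}{2}.$$
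We evaluate $J$ twice, first from the equation and then from the Futaki invariant.

\begin{lem}\label{first}
If $|h|\leq1$, then $\displaystyle J(h)=\int_Mhk\,\frac{\omega^2}{2}+O(\vep^{17/4})$.
\end{lem}

\begin{proof}
The equation says that $\s(\Omega)-\s_\omega=\bl_\Omega(k)$. Outside $B_{2r_\vep}$ we have $u=\tP$, so $\bl_\Omega(k)=\theta_k$ there by \eqref{outside}. On $B_{2r_\vep}$, both $\bl_\Omega(k)$ and $\theta_k$ are $O(\vep^{7/4})$ and $\theta_h$ is bounded. This ball has $\tO$-volume $O(r_\vep^4)$, and $4a+\frac74>\frac{17}4$. Hence
$$J(h)=\int_M\theta_h\theta_k\,\frac{\tO^2}{2}+O(\vep^{17/4}).$$
Expand the integrand as a polynomial in $\tP$. The term of degree zero is $hk\,\omega^2/2$. The linear term is
$$\big(\langle d(hk),d\tP\rangle_\omega+hk\,\Delta\tP\big)\frac{\omega^2}{2},$$
which integrates to zero. By \eqref{small}, the remaining terms contribute at most $C|k|\int_M(\vep/\rho)^{7/2}\omega^2\leq C\vep^{21/4}$.
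\end{proof}

\begin{lem}\label{second}
If $|h|\leq1$, then $J(h)=c_\vep h(p)+O(\vep^{17/4})$.
\end{lem}

\begin{proof}
The integral $J(1)$ differs from \eqref{total} by the integral of $\bl_\Omega(k)=O(\vep^{7/4})$ over a region of volume $O(\vep^4)$. This proves the lemma for constants, so by linearity we may assume that $h(p)=0$. By \eqref{futaki},
$$J(h)=-\int_{B_\vep}\theta_h\,\big(\s(\tO)-\s_\omega\big)\frac{\tO^2}{2}.$$
We compute this integral in the coordinates $w$. By \eqref{cap},
$$\big(\s(\tO)-\s_\omega\big)\tO^2=\vep^2\big(\s(\te)+O(\vep^{5/4})\big)\,\te^2 .$$
Let $q(w)$ be the Taylor polynomial of degree two of $h(\vep w)$. Its coefficients are $O(\vep)$, and $q(0)=0$. Since $\vep^{-2}\omega=\omega_0+O(\vep^2)$,
$$h+\langle dh,\vep^2d\la\rangle_\omega=q+\langle dq,d\la\rangle_{\omega_0}+O(\vep^3).$$
The term $(1-\chi_{\vep/4})\psi$ of $\tP$ contributes $O(\vep^{7/4}\vep^{1/2})$ to $\theta_h$. The term $\ell$ contributes $\langle dh,d\ell\rangle_\omega(p)+O(\vep|\ell|)$, which is $O(\vep^{9/4})$ by \eqref{rough}. Thus
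$$\theta_h=q+\langle dq,d\la\rangle_{\omega_0}+O(\vep^{9/4}).$$
In the product of these two expansions, the main term integrates to zero by Lemma \ref{radial}. What is left is $O(\vep^2\cdot\vep^{9/4})+O(\vep^2\cdot\vep\cdot\vep^{5/4})=O(\vep^{17/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ and $f=\s_\omega+k$ from Proposition \ref{solution}. By \eqref{reproduce} and Lemmas \ref{first} and \ref{second},
$$\Big|\int_M\Big(k-c_\vep\big(V^{-1}+\mu(p)\big)\Big)h\,\frac{\omega^2}{2}\Big|\leq C\vep^{17/4}|h|\qquad\text{for all }h\in\hb .$$
Choosing $h=k-c_\vep(V^{-1}+\mu(p))$ gives the required estimate.
\end{proof}

\begin{remark}\label{forced}
Suppose that $\mathfrak h=\mathfrak t$, as for $\PP^2$ with a maximal torus. Let $(u,\s_\omega+k)$ be any $T$-invariant solution of \eqref{main equation} with $k=O(\vep^2)$. Then $\bl_\Omega(k)$ is the Hamiltonian of a fixed vector field, so $\int\bl_\Omega(k)\,\Omega^2$ does not depend on $u$. Taking $u=0$ shows that it equals $\int_Mk\,\omega^2+O(\vep^2r_\vep^4)$. Now \eqref{total} gives $\int_Mk\,\omega^2/2=c_\vep+o(\vep^4)$. Since $V^{-1}+\mu(p)$ has integral $1$, no coefficient of $\vep^4$ other than $\pi^2\s_\omega/2$ is possible in Theorem \ref{main}.
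\end{remark}

\begin{thebibliography}{99}

\bibitem{AP06} C.~Arezzo and F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006), 179--228.

\bibitem{AP09} C.~Arezzo and F.~Pacard, \emph{Blowing up K\"ahler manifolds with constant scalar curvature II}, Ann. of Math. \textbf{170} (2009), 685--738.

\bibitem{APS11} C.~Arezzo, F.~Pacard and M.~Singer, \emph{Extremal metrics on blowups}, Duke Math. J. \textbf{157} (2011), 1--51.

\bibitem{BM48} S.~Bochner and W.~T.~Martin, \emph{Several complex variables}, Princeton University Press, 1948.

\bibitem{Cal82} E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982, 259--290.

\bibitem{Cal85} E.~Calabi, \emph{Extremal K\"ahler metrics II}, Differential Geometry and Complex Analysis, Springer, 1985, 95--114.

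\bibitem{Dat17} V.~V.~Datar, \emph{Expansions of solutions to extremal metric type equations on blow-ups of cscK surfaces}, arXiv:1708.01024.

\bibitem{DS21} R.~Dervan and L.~M.~Sektnan, \emph{Extremal K\"ahler metrics on blowups}, arXiv:2110.13579.

\bibitem{Fut83} A.~Futaki, \emph{On compact K\"ahler manifolds of constant scalar curvatures}, Proc. Japan Acad. Ser. A \textbf{59} (1983), 401--402.

\bibitem{Hit75} N.~Hitchin, \emph{On the curvature of rational surfaces}, Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975, 65--80.

\bibitem{Leb88} C.~LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. \textbf{118} (1988), 591--596.

\bibitem{LS94} C.~LeBrun and S.~R.~Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994), 298--336.

\bibitem{LiS12} H.~Li and Y.~Shi, \emph{The Futaki invariant on the blowup of K\"ahler surfaces}, arXiv:1211.2954.

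\bibitem{LM85} R.~B.~Lockhart and R.~C.~McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{12} (1985), 409--447.

\bibitem{Sch88} R.~Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. \textbf{41} (1988), 317--392.

\bibitem{SS16} R.~Seyyedali and G.~Sz\'ekelyhidi, \emph{Extremal metrics on blowups along submanifolds}, arXiv:1610.06865.

\bibitem{Sz12} G.~Sz\'ekelyhidi, \emph{On blowing up extremal K\"ahler manifolds}, Duke Math. J. \textbf{161} (2012), 1411--1453.

\bibitem{Szbook} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\bibitem{Sz15} G.~Sz\'ekelyhidi, \emph{Blowing up extremal K\"ahler manifolds II}, Invent. Math. \textbf{200} (2015), 925--977.

\end{thebibliography}

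\end{document}
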